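\documentclass{lipics-v2021}
\usepackage[utf8]{inputenc}
\nolinenumbers

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\beq}[1]{\equiv^{\mathsf{B}}_{#1}}
\newcommand{\teq}[1]{\equiv^{\mathsf{T}}_{#1}}
\newcommand{\Cert}{\mathsf{Cert}}
\newcommand{\Inn}{\mathsf{In}}
\newcommand{\Fake}{\mathsf{Fake}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Eval}{\mathsf{Eval}}

\newtheorem{question}[theorem]{Question}

\title{Sharp bounds for the characterisation of hybrid logic and bounded fragments}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharp bounds for hybrid logic and bounded fragments}
\authorrunning{Claude}
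\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
Abramsky and Marsden showed that a first-order sentence of quantifier rank $q$ which is invariant under $k$-generated substructures has a bounded equivalent of rank $q2^{\max(k,q)}$, and asked whether this is optimal. We show that the optimal rank is exactly $qk$ when $q \geq 620k$, that a linear threshold of this kind is necessary, and that the optimal rank is at least $(q-2)k$ for all $q \geq 4$. For Hybrid Temporal Logic we lower their bound $q2^q$ to the exact value $2^q-1$. These results hold both over all structures and over finite structures. We then drop the radius $k$ from the hypothesis. Over all structures, it has no computable bound. Over finite structures, the first-order sentences invariant under generated substructures have no recursively enumerable syntax.
\end{abstract}

\section{Introduction}

The bounded fragment of first-order logic allows quantification only over the successors of elements already named. It has the same expressive power as hybrid logic with $\downarrow$ and $@$, and over arbitrary structures it captures the first-order properties invariant under generated substructures \cite{FK,Fef,ABM}. Abramsky and Marsden \cite{AM21} (see also \cite{AM22}) used model comparison games to prove two quantitative characterisations, which also hold in the finite. For a first-order sentence $\vphi$ of quantifier rank $q$:
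\begin{itemize}
\item If $\vphi$ is invariant under $k$-generated substructures, then it has a bounded equivalent of rank at most $q2^{\max(k,q)}$.
\item If $\vphi$ is unimodal and invariant under disjoint extensions, then it has an equivalent in Hybrid Temporal Logic of modal depth at most $q2^q$.
\end{itemize}
They asked whether the first bound is optimal. They also asked whether invariance under generated substructures yields a radius $k$ with an effective bound, and whether it yields one at all in the finite.

The last question has a negative answer, by an example of Bogaerts, ten Cate, McLean and Van den Bussche \cite{BCMV}. Van Benthem, ten Cate and Yang \cite{BCY} used that example to refute the related preservation theorem for generated subframes in the finite. These results exclude particular syntactic fragments. They leave room for a different syntax for the same semantic class, as sought in the programme of Alechina and Gurevich \cite{AG}. On the quantitative side, optimal bounds are known for basic modal logic \cite{Otto}, and for two hybrid logics without the binder $\downarrow$ \cite{Hod}. We know of no earlier optimal bounds in the presence of the binder.

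In this paper we prove the following.
\begin{itemize}
\item The optimal rank in the first characterisation is exactly $qk$ once $q \geq 620k$. It is smaller than $qk$ when $k \geq 2$ and $q \leq k+2$, and it is at least $(q-2)k$ for every $q \geq 4$ (Theorem~\ref{thm:main}).
\item Over all structures, the radius has no computable bound (Theorem~\ref{thm:radius}). Over finite structures, \emph{no} recursively enumerable set of first-order sentences captures invariance under generated substructures (Theorem~\ref{thm:syntax}). One binary relation suffices for both results.
\item The optimal depth for Hybrid Temporal Logic is exactly $2^q-1$, for every $q$ (Theorem~\ref{thm:temporal}).
\end{itemize}

The upper bound $qk$ is a routine relativisation. The main work is to show that it is attained. An invariant sentence apparently has to spend some quantifiers on checking that the elements it mentions are reachable. We construct a sentence which omits this check for its innermost quantifiers. Any unreachable witness which could mislead the sentence also gives it a cheaper way to compute the correct answer.

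\section{Preliminaries}

We follow the terminology of \cite{AM21}. A \emph{bounded vocabulary} is a finite relational vocabulary in which some binary symbols are designated as \emph{transition relations}, together with constants $c_1,\ldots,c_m$, where $m \geq 1$. It is \emph{unimodal} if it has one transition relation $E$, one constant $c$, and otherwise only unary predicates. The constant then plays the role of the world of evaluation. An element $a$ \emph{sees} $b$ if some transition relation holds of $(a,b)$. Paths follow transitions forwards.

We write $\RR\As$ for the substructure of $\As$ induced on the elements reachable from the constants, and $\RR_k\As$ for the one induced on the elements reachable in at most $k$ steps. A sentence is \emph{invariant under generated substructures} if it always has the same truth value in $\As$ and $\RR\As$. It is \emph{invariant under $k$-generated substructures}, or \emph{$k$-invariant}, if the same holds for $\As$ and $\RR_k\As$. It is \emph{invariant under disjoint extensions} if its truth value is unchanged by adding a disjoint summand.

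Invariance and equivalence can both be read over all structures, or both over finite structures. Unless one reading is specified, our statements hold in each. We write $[n] = \{1,\ldots,n\}$, and ``rank'' means quantifier rank.

\subsection{The bounded fragment and its game}

A formula is \emph{bounded} if its quantifiers all have the form $\exists x.[E(t,x) \wedge \psi]$ or $\forall x.[E(t,x) \to \psi]$, where $E$ is a transition relation and $t$ is a term other than $x$. Bounded sentences of rank at most $k$ are $k$-invariant, and a bounded formula with parameters in $\RR\As$ has the same value in $\As$ and $\RR\As$.

We write $\equiv_r$ and $\beq{r}$ for agreement on all first-order formulas, respectively all bounded formulas, of rank at most $r$. The former is characterised by the Ehrenfeucht--Fra\"iss\'e game \cite{Lib}. A \emph{position} is a pair of tuples $(\vec a,\vec b)$ of equal length, each beginning with the constants. In the \emph{bounded game}, Spoiler may only choose an element seen by an entry of the current tuple on his chosen side. Duplicator wins if the final position is a partial isomorphism.

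\begin{proposition}[{\cite[Sections 6 and 7.2]{AM21}}]\label{prop:game}
\begin{enumerate}
\item $(\As,\vec a) \beq{r} (\Bs,\vec b)$ iff Duplicator can win $r$ further rounds of the bounded game from $(\vec a,\vec b)$.
\item A sentence which agrees on any two $\beq{r}$-equivalent structures is equivalent to a bounded sentence of rank at most $r$.
\end{enumerate}
\end{proposition}

Suppose that $(\As,\vec a) \beq{r} (\Bs,\vec b)$, and that a path of length $l \leq r$ starts at an entry of $\vec a$. Playing its elements against a winning strategy produces a path from the corresponding entry of $\vec b$, and the extended tuples are $\beq{r-l}$-equivalent. We call this \emph{walking} the path.

\section{Optimal characterisation of the bounded fragment}

Let $\beta(q,k)$ be the least $r$ such that every $k$-invariant sentence of rank at most $q$, over any bounded vocabulary, is equivalent to a bounded sentence of rank at most $r$.

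\begin{theorem}[Sharp Characterisation Theorem]\label{thm:main}
Let $q \geq 1$ and $k \geq 2$.
\begin{enumerate}
\item $\beta(q,k) \leq qk$.
\item If $q \geq 4$, then $\beta(q,k) \geq (q-2)k$. This holds already for unimodal vocabularies.
\item If $q \geq 620k$, then $\beta(q,k) = qk$.
\item If $q \leq k+2$, then $\beta(q,k) < qk$.
\end{enumerate}
\end{theorem}

For $k=1$, the proof of (1) still applies, and counting the successors of a constant shows that $\beta(q,1)=q$. The sentences used for the lower bounds will be $k$-invariant over all structures, and will separate two finite structures. Thus they serve for both readings of the theorem.

\subsection{Certified elements}

Fix $k \geq 2$ and put $h = k-1$. We use one constant $c$, one transition relation $E$, and unary predicates $P_1,\ldots,P_h$. An element can exhibit a short path from $c$ by pointing back to its nodes. Let $V_0(w,x)$ be $x=c$, let $V_h(w,x)$ be $x=w$, and for $0<i<h$ let $V_i(w,x)$ be $E(w,x) \wedge P_i(x)$. Define
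\begin{align*}
\gamma(w) &:= P_h(w) \wedge \bigwedge_{0 \leq i<h} \forall x. \big[ V_i(w,x) \to \exists x'. ( V_{i+1}(w,x') \wedge E(x,x') ) \big], \\
\Cert(y) &:= \exists w. [\gamma(w) \wedge E(w,y)].
\end{align*}
These formulas have ranks $2$ and $3$. An element satisfying $\Cert$ is \emph{certified}.

\begin{lemma}\label{lem:cert}
Each of $\gamma$ and $\Cert$ defines the same set in $\As$ as in $\RR_k\As$.
\end{lemma}
\begin{proof}
If $\gamma(w)$ holds in either structure, its conjuncts supply a path of length $h$ from $c$ to $w$. For any $w$ with such a path, the elements $c$, $w$, and all those seen by $w$ lie in $\RR_k\As$. The value of $\gamma(w)$ depends only on these elements. This proves the claim for $\gamma$, and the claim for $\Cert$ follows.
\end{proof}

We write $\exists^*$ for quantification over certified elements, and $\psi^*$ for the result of restricting every quantifier of $\psi$ in this way. This raises the rank by at most $3$. By Lemma~\ref{lem:cert}, every sentence $\psi^*$ is $k$-invariant.

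Let $\Ms$ be a relational structure without the symbols $c,E,P_i$, whose universe is partitioned into \emph{cells}. Its \emph{tethering} $T(\Ms)$ adds the element $c$ and, for each cell $Z$, a fresh path
\[ c = w_{Z,0} \to w_{Z,1} \to \cdots \to w_{Z,h}. \]
The node $w_{Z,h}$ also sees every element of $Z$, and every $w_{Z,i}$ with $0<i<h$. The predicate $P_i$ consists of the nodes $w_{Z,i}$. The certified elements of $T(\Ms)$ are exactly those of $\Ms$, so $T(\Ms) \models \psi^*$ iff $\Ms \models \psi$.

Consider a sequence of moves in $T(\Ms)$, each seen by $c$ or by an earlier move. A cell $Z$ is \emph{touched} if $w_{Z,1}$ has been played, and \emph{open} if an element of $Z$ has been played. The backward edges are unavailable until $w_{Z,h}$ has been played, so the path must first be traversed in order. Hence each open cell accounts for at least $k$ moves, each touched cell accounts for at least one, and different cells account for different moves.

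\subsection{Proof of the Sharp Characterisation Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Define a translation $(\cdot)^\flat$ which fixes atoms and commutes with the Boolean connectives. Let $(\exists x.\chi)^\flat$ be the disjunction of the formulas
\[ \exists x_1.[E_1(x_0,x_1) \wedge \cdots \exists x_l.[E_l(x_{l-1},x_l) \wedge \chi^\flat[x_l/x]] \cdots ], \]
where $x_0$ is a constant, $0 \leq l \leq k$, the $E_i$ are transition relations, and $x_1,\ldots,x_l$ are fresh. Then $\vphi^\flat$ is bounded, has rank at most $qk$, and holds in $\As$ iff $\vphi$ holds in $\RR_k\As$.
\end{proof}

Both lower bounds use parity constraints in the manner of Cai, F\"urer and Immerman \cite{CFI}. For $\ve \in \FF$, put $\ve_1 = \ve$, and $\ve_v = 0$ for $v>1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $n=q-2$. Take the multigraph on $[n]$ with $nk$ parallel edges between any two distinct vertices. Let $X$ be its edge set and $X_v$ the set of edges at $v$. We build $\As_\ve$ in three steps.
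\begin{itemize}
\item Tether the $n$ cells $C_v = \{ (v,x) \mid x \in \FF^{X_v},\ \sum_e x_e = \ve_v \}$, each named by a unary predicate.
\item For $Z = C_n$, delete $w_{Z,h}$ and let every element of $Z$ take its place. Each such element satisfies $P_h$, is seen by $w_{Z,h-1}$, and sees $w_{Z,i}$ for $0<i<h$. Opening this cell now takes $k-1$ moves.
\item Add elements $(e,b) \in X \times \FF$, named by a predicate $Q$. The element $(e,b)$ is seen by $c$, and by those $(v,x)$ with $e \in X_v$ and $x_e=b$.
\end{itemize}
Let $\vphi$ be
\[ \exists^* y_1 \cdots \exists^* y_{n-1} \exists y_n. \Big[ \gamma(y_n) \wedge \bigwedge_v C_v(y_v) \wedge \forall u.\big( E(c,u) \wedge Q(u) \to \mathsf{Even}(\vec y,u) \big) \Big], \]
where the quantifier-free formula $\mathsf{Even}$ says that an even number of the atoms $E(y_v,u)$ hold. This sentence has rank $n+2=q$, and is $k$-invariant by Lemma~\ref{lem:cert}. In $\As_\ve$ it asks for one vector from each cell, such that the two endpoints of each edge give it the same value. The zero vectors work in $\As_0$. In $\As_1$, summing the $n$ constraints would give $0=1$.

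It remains to show that $\As_0 \beq{nk-1} \As_1$. Duplicator keeps a vector $d \in \FF^X$, initially zero. She matches $(e,b)$ with $(e,b+d_e)$, matches $(v,x)$ with $(v,x+d|_{X_v})$ in open cells, and fixes $c$ and the path nodes. This requires $\sum_{e \in X_v} d_e = \ve_v$, with $\ve=1$, for each open $C_v$.

Suppose that Spoiler opens $C_v$ while some other cell $C_{v'}$ is not open. If the equation for $v$ fails, she flips $d_e$ for an edge $e$ between $v$ and $v'$ such that neither $(e,0)$ nor $(e,1)$ has been played. There are enough parallel edges for this, and no earlier answer is affected. If Spoiler opens the last cell, all $nk-1$ moves have gone into opening cells, so no element of $Q$ has been played. Any element of the corresponding cell is then a winning answer.
\end{proof}

\subsubsection*{The Compression Lemma}

To reach $qk$, we need a sentence $\psi$ for which passing to $\psi^*$ costs no extra rank. Fix $s \geq 2$ and a finite set $J = J_1 \sqcup \cdots \sqcup J_9$. We use unary symbols $C_1,\ldots,C_9$, a binary symbol $F$, symbols $L_j$ of arity $s+1$ for $j \in J$, a symbol $S$ of arity $s+3$, and a symbol $D$ of arity $s+4$. None of them is a transition relation. The tuples $\vec u$, $\vec z$ and $\vec p$ have lengths $s$, $3$ and $s+2$, and $\pi$ ranges over permutations of $[s]$. Define
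\begin{align*}
O_j(y,\vec u,\vec z) &:= L_j(y,\vec u) \wedge S(\vec u,\vec z) \wedge \bigwedge_{\pi \neq \mathrm{id}} \neg S(\pi\vec u,\vec z), \\
W_j(y) &:= \exists \vec u\, \exists \vec z.\, O_j(y,\vec u,\vec z), \\
\Inn_j(y,u) &:= \exists \vec u. \Big[ L_j(y,\vec u) \wedge \bigvee_i u=u_i \Big], \\
D'(y,u) &:= \exists \vec p.\, D(y,u,\vec p), \\
\Pi &:= \exists y_1 \cdots \exists y_9. \Big[ \bigwedge_v \Big( C_v(y_v) \wedge \bigwedge_{j \in J_v} W_j(y_v) \Big) \wedge \bigwedge_{v<v'} F(y_v,y_{v'}) \Big].
\end{align*}
Two elements are \emph{twins} if they have the same $F$-successors and the same $F$-predecessors. Let $K$ be the sentence stating that, for every $j \in J$ and every $y_0$:
\begin{description}
\item[(K1)] If $\Inn_j(y_0,u)$, then $u$ occurs in every $\vec u$ with $L_j(y_0,\vec u)$.
\item[(K2)] If $\exists \vec u.\, L_j(y_0,\vec u)$ and $\neg W_j(y_0)$, then any $y,y'$ which lie in a common $C_v$ and satisfy $\forall u.[\Inn_j(y_0,u) \to (D'(y,u) \leftrightarrow D'(y',u))]$ are twins.
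\end{description}
Written out directly, $K$ has rank $s+6$, and $\Pi$ has rank $s+12$.

\begin{lemma}[Compression Lemma]\label{lem:compress}
The sentence $(K \wedge \Pi)^*$ is equivalent, over all structures, to a sentence of rank at most $s+12$.
\end{lemma}

We prove this in Section~\ref{sec:compress}. Now let $q \geq 620k$, and put
\[ s = q-12, \qquad t = 8k+1, \qquad |J_1| = \cdots = |J_9| = qk. \]
Since $k \geq 2$, we have $s \geq 72t$. Let $X$ be the set of the $36$ edges of the complete graph on $[9]$, and fix a linearly ordered set $H \supseteq X \times [t] \times \FF$ of size $s$.

We use vectors over $\FF$ with three kinds of coordinates: \emph{edges} $e \in X$, \emph{switches} $j \in J$, and \emph{shares} $(j,e,l) \in J \times X \times [t]$. Let $\Lambda_v$ consist of the edges at $v$, the switches in $J_v$, and all shares $(j,e,l)$ with $e$ an edge at $v$. The structure $\Ms_\ve$ has the following elements.
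\begin{itemize}
\item For $v \in [9]$, the set $C_v$ of pairs $(v,x)$, where $x \in \FF^{\Lambda_v}$ satisfies
\begin{align}
\sum_{e \ni v} x_e + \sum_{j \in J_v} x_j &= \ve_v, \label{eq:parity} \\
\sum_{l \in [t]} x_{j,e,l} &= x_e \qquad (j \in J,\ e \ni v). \label{eq:share}
\end{align}
\item For $j \in J$ and $b \in \FF$, a \emph{block} $U_j^b = \{j\} \times \{b\} \times H$.
\item Further distinct elements $z^0_1,z^0_2,z^0_3$ and $p^0_1,\ldots,p^0_{s+2}$.
\end{itemize}
Each $C_v$ is one cell, which we call a \emph{main cell}. Every other element is a cell on its own, and those lying in blocks are \emph{block cells}. The remaining relations consist of exactly the following tuples.
\begin{itemize}
\item $F((v,x),(v',x'))$, where $v \neq v'$ and $x_e = x'_e$ for $e = \{v,v'\}$.
\item $L_j((v,x),\vec u)$, where $j \in J_v$ and $\vec u$ lists $U_j^{x_j}$ in any order.
\item $S(\vec u,\vec z^{\,0})$, where $\vec u$ lists some $U_j^0$ in the order of $H$.
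\item $D((v,x),u,\vec p^{\,0})$, where $u = (j,1,(e,l,x_{j,e,l}))$ for some share $(j,e,l) \in \Lambda_v$.
\end{itemize}

\begin{lemma}\label{lem:separate}
$\Ms_0 \models K \wedge \Pi$ and $\Ms_1 \not\models \Pi$.
\end{lemma}
\begin{proof}
For $j \in J_v$, the formula $W_j$ holds of $(v,x)$ iff $x_j=0$. So the zero vectors witness $\Pi$ in $\Ms_0$. Witnesses in $\Ms_1$ would have all switches zero and would agree on edges. Summing \eqref{eq:parity} over $v$ would then give $0=1$.

Condition (K1) is immediate. Under the hypothesis of (K2), the formula $\Inn_j(y_0,\cdot)$ defines $U_j^1$. Two elements of $C_v$ with the same $D'$-neighbours in this block agree on the shares $(j,e,l)$ for all $e \ni v$ and all $l$. By \eqref{eq:share} they agree on the edges at $v$, so they are twins.
\end{proof}

\begin{lemma}\label{lem:survive}
$T(\Ms_0) \beq{qk-1} T(\Ms_1)$.
\end{lemma}
\begin{proof}
Duplicator keeps a vector $d$ indexed by all the coordinates, and a vector $f$ indexed by the shares. Both are initially zero. She ensures that $d$ satisfies every equation \eqref{eq:share}, and that it satisfies \eqref{eq:parity} with $\ve=1$ for each open $C_v$. These vectors determine the following map $g$.
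\begin{itemize}
\item On an open main cell, $g(v,x) = (v,x+d|_{\Lambda_v})$.
\item On blocks, $g(j,0,a) = (j,d_j,a)$ and $g(j,1,a) = (j,1+d_j,a')$. Here $a' = (e,l,b+f_{j,e,l})$ if $a=(e,l,b)$, and $a'=a$ for the other elements of $H$.
\item The path of a block cell is sent to the path of its image. The elements $c$, $z^0_i$, $p^0_i$ and the other path nodes are fixed.
\end{itemize}
Thus $g$ is a bijection between the two structures with their unopened main cells removed. It preserves and reflects $E$, $P_i$, $C_v$, $F$ and $L_j$. Duplicator always answers by $g$ or $g^{-1}$.

She updates her vectors only when Spoiler opens a main cell $C_v$, on either side, for which $d$ violates \eqref{eq:parity}. In the following, ``touched'' refers to $T(\Ms_0)$.

\emph{Case I: another main cell $C_{v'}$ is not yet open.} Let $e=\{v,v'\}$. She chooses $l \in [t]$, flips $d_e$, and flips $d_{j,e,l}$ for every $j \in J$. If fewer than $t$ block cells have been touched, she chooses $l$ so that no cell $(j,1,(e,l,b))$ has been touched, and she also flips $f_{j,e,l}$ for every $j$. Otherwise she chooses any $l$ and leaves $f$ unchanged.

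\emph{Case II: all other main cells are open.} Since $|J_v|=qk$, there is $j \in J_v$ such that no cell in $U_j^0 \cup U_j^1$ has been touched. She flips $d_j$.

In both cases the required equations now hold. No flipped coordinate belongs to a previously open main cell, and $g$ is unchanged on touched block cells and their paths. So the final position lies in the graph of the final map $g$. As $g$ respects $E$, our count of moves per cell applies on both sides. The two sides have equally many touched block cells.

Suppose that the final position is not a partial isomorphism. Then the played elements on one side contain an $S$-tuple or a $D$-tuple whose counterpart is not in that relation. Either kind of tuple contains $s+3$ distinct elements outside the main cells, each in its own open cell.

If some switch $d_j$ is $1$, all nine main cells are open as well. At least $(s+12)k=qk$ moves have then been made.

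If all switches are $0$, then $g$ respects $S$, so the tuple is a $D$-tuple. Moreover, $f$ differs from $d$ at some share, since otherwise $g$ would respect $D$. So at least $t$ block cells have been touched. The tuple meets $s+4$ open cells, only one of which is a block cell. At least $(s+4)k + (t-1) = qk$ moves have then been made.

Both alternatives are impossible in a game of $qk-1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The sentence $(K \wedge \Pi)^*$ is $k$-invariant, and by the Compression Lemma it can be written with rank at most $q$. By Lemmas~\ref{lem:separate} and~\ref{lem:survive}, it has no bounded equivalent of rank less than $qk$.
\end{proof}

\subsubsection*{The Extension Lemma}

The preceding construction needs $q$ to grow linearly with $k$. The next lemma, proved in Section~\ref{sec:extension}, shows that this cannot be avoided.

\begin{lemma}[Extension Lemma]\label{lem:extension}
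Let $k \geq 2$ and $1 \leq q \leq k+2$. If $\As \beq{qk-1} \Bs$, then there are structures $\widehat\As \equiv_q \widehat\Bs$ with $\RR_k\widehat\As = \RR_k\As$ and $\RR_k\widehat\Bs = \RR_k\Bs$. They can be taken finite if $\As$ and $\Bs$ are finite.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $\As \beq{qk-1} \Bs$, a $k$-invariant sentence of rank at most $q$ has the same value in $\As$, $\widehat\As$, $\widehat\Bs$ and $\Bs$. Now apply Proposition~\ref{prop:game}(2).
\end{proof}

\subsection{Discussion}

The vocabularies in our lower bounds grow with the parameters. Some growth is unavoidable in (2), since a fixed vocabulary has only finitely many sentences of rank $q$ up to equivalence. The proof of (3) also uses relations of large arity. For $4 \leq q < 620k$, and for unimodal vocabularies, we have determined the optimal rank only to within $2k$.

\begin{question}
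What is the exact value of $\beta(q,k)$ when $q$ is small compared with $k$? Is $qk$ attained over unimodal vocabularies when $q$ is large?
\end{question}

\subsection{Proof of the Compression Lemma}\label{sec:compress}

Let $\Pi^\circ$ be obtained from $\Pi^*$ by removing the stars from the quantifiers over $\vec z$. Its innermost starred quantifier is at depth $s+9$, so it has rank $s+12$. An error caused by this omission is witnessed by
\[ \Fake_j(y_0,\vec z) := \neg W_j^*(y_0) \wedge \exists^* \vec u.\, O_j(y_0,\vec u,\vec z). \]
If no $\Fake_j(y_0,\vec z)$ holds with $y_0$ certified, then removing the stars changes the value of no $W_j^*$ at a certified element. In that case $\Pi^\circ$ agrees with $\Pi^*$.

Otherwise, we use the false witness to evaluate $\Pi^*$. For $j \in J$, $i \in [s]$ and $I \subseteq [s]$, define the following formulas, in which the parameters $y_0,\vec z$ are suppressed:
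\begin{align*}
\Bit_{j,i}(y) &:= \exists^* u. \big[ \exists^* \vec u. ( O_j(y_0,\vec u,\vec z) \wedge u=u_i ) \wedge (D')^*(y,u) \big], \\
\Col_{j,v,I}(y) &:= C_v(y) \wedge \bigwedge_{i \in I} \Bit_{j,i}(y) \wedge \bigwedge_{i \notin I} \neg\Bit_{j,i}(y).
\end{align*}
Let $\Eval_j(y_0,\vec z)$ be the disjunction, over all $I_1,\ldots,I_9 \subseteq [s]$, of
\begin{align*}
& \bigwedge_v \exists^* y. \Big[ \Col_{j,v,I_v}(y) \wedge \bigwedge_{j' \in J_v} W_{j'}^*(y) \Big] \\
& \qquad \wedge\ \bigwedge_{v<v'} \exists^* y\, \exists^* y'. \big[ \Col_{j,v,I_v}(y) \wedge \Col_{j,v',I_{v'}}(y') \wedge F(y,y') \big].
\end{align*}
The formulas $W_j^*$, $\Fake_j$, $\Bit_{j,i}$ and $\Col_{j,v,I}$ have rank at most $s+6$. Hence $\Eval_j$ has rank at most $s+8$.

Suppose that $K^*$ holds, that $y_0$ is certified, and that $\Fake_j(y_0,\vec z)$ holds. We claim that $\Eval_j(y_0,\vec z)$ agrees with $\Pi^*$.

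There is a tuple $\vec u$ of certified elements with $O_j(y_0,\vec u,\vec z)$. Any such tuple has distinct entries, since otherwise a transposition would fix it. By (K1), any two such tuples are permutations of each other, so by the definition of $O_j$ they are equal. Thus $\vec u$ is unique, and $\Bit_{j,i}(y)$ is equivalent to $(D')^*(y,u_i)$. By (K1) again, the $u_i$ are exactly the certified elements satisfying $\Inn_j^*(y_0,\cdot)$. Now (K2) shows that any two certified elements satisfying the same $\Col_{j,v,I}$ are twins within the certified part.

If $y_1,\ldots,y_9$ witness $\Pi^*$, the sets $I_v = \{ i \mid \Bit_{j,i}(y_v) \}$ give a true disjunct of $\Eval_j$. Conversely, take a true disjunct, and let $y_1,\ldots,y_9$ witness its first line. For $v<v'$, the second line gives an $F$-edge from a twin of $y_v$ to a twin of $y_{v'}$. Hence $F(y_v,y_{v'})$ holds, and so does $\Pi^*$. This proves the claim.

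It follows that $(K \wedge \Pi)^*$ is equivalent to
\[ K^* \wedge \Big[ \Big( \Pi^\circ \wedge \neg \bigvee_j \exists^* y_0 \exists \vec z.\, \Fake_j \Big) \vee \bigvee_j \exists^* y_0 \exists \vec z. ( \Fake_j \wedge \Eval_j ) \Big]. \]
Here $K^*$ has rank at most $s+9$, $\Pi^\circ$ has rank $s+12$, and the other parts have rank at most $4+(s+8)$. \qed

\subsection{Proof of the Extension Lemma}\label{sec:extension}

Duplicator can afford $k$ bounded moves for each round but the last. We add new elements with which she can answer in the last round. Each of them is described by data which she can match in $k$ bounded moves, so Spoiler gains nothing by playing it early.

Let $\rho(x,y)$ be the evident bounded formula of rank at most $k-2$ saying that there is a path of length at most $k-1$ from $x$ to $y$. An element $y$ is \emph{inner} if $\rho(c_i,y)$ holds for some $i$. Put $y \sim y'$ if $\rho(w,y) \leftrightarrow \rho(w,y')$ holds for all $w$ in $\RR_1\As$. This relation has a bounded definition of rank at most $k-1$. These notions are always evaluated in the original structures $\As$ and $\Bs$.

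\subsubsection{The extended structures}

The structure $\widehat\As$ contains $\RR_k\As$ as an induced substructure, whose elements we call \emph{old}. Each \emph{new} element carries a \emph{tag}, and is of one of two kinds. A \emph{copy} is tagged by an old element. A \emph{colouring} is tagged by a $k$-tuple from $\RR_1\As$.

A \emph{pattern} is an expression $R(\xi_1,\ldots,\xi_n)$, where $R$ is a relation symbol, each $\xi_i$ is a new element or a blank, and not all are blank. Give each blank position and each copy position $i$ a variable $x_i$, and each colouring position $i$ variables $w_{i,1},\ldots,w_{i,k}$. A \emph{rule} for the pattern is a Boolean combination of
\begin{itemize}
\item atomic formulas in the constants and the variables $x_i$, and
\item formulas $\rho(w_{i',l},x_i)$, where position $i$ is blank.
\end{itemize}
Up to Boolean equivalence, each pattern has a bounded number of rules.

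We assign a rule to every pattern. To decide whether $R$ holds of a tuple with a new entry, blank out its old entries. Then evaluate the rule of the resulting pattern in $\As$, at the old entries and the tags. There is one \emph{exception}: an inner old element never sees a new element. This guarantees that $\RR_k\widehat\As = \RR_k\As$.

We choose the new elements and rules to have the following property.
\begin{description}
\item[(E)] Let $Z$ be a set of fewer than $q$ new elements. Prescribe a tag for a further element $\zeta$, and rules for all patterns over $Z \cup \{\zeta\}$ which mention $\zeta$. Then some new element outside $Z$ meets this prescription.
\end{description}
For infinite $\As$, add witnesses in $\omega$ stages, choosing unprescribed rules arbitrarily. For finite $\As$, we use the usual argument for extension axioms \cite{Fag}. Take $N$ new elements for each tag, and choose rules independently and uniformly. The number of requirements is polynomial in $N$. Different candidates for $\zeta$ involve disjoint sets of patterns, so each requirement fails with probability at most $(1-\delta)^{N-q}$, where $\delta>0$ is independent of $N$. Hence (E) can be met for large $N$.

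We construct $\widehat\Bs$ in the same way.

\subsubsection{The strategy}

Duplicator maintains an auxiliary position $(\As,\vec a) \beq{r} (\Bs,\vec b)$, starting with $r=qk-1$. She answers old elements by old elements matched in this position. She pairs the played new elements bijectively, so that paired elements have the same kind and matched tags, and corresponding patterns have the same rules. Rules and innerness have rank at most $k-2$. So while $r \geq k-2$, the played elements form a partial isomorphism. Constants and repeated moves are answered in the obvious way. We describe the other moves for Spoiler playing in $\widehat\As$, the other side being symmetric.

To \emph{reach} an old element $y$, Duplicator looks for an entry $w$ of $\vec a$ which lies in $\RR_1\As$ and satisfies $\rho(w,y)$. If there is one, she walks from $w$ to $y$ in at most $k-1$ steps; call this a \emph{short} walk. Otherwise she walks a path of length $k$ from a constant. In both cases the answer is old. Afterwards, on each side, the endpoint has such an entry $w$.

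In each of the first $q-1$ rounds, if Spoiler plays an old element, she reaches it. If he plays a new element, she matches its tag in at most $k$ bounded moves, and then applies (E). Thus $r \geq k-1$ before the last round.

Let $Y$ and $Y'$ consist of the constants and the played old elements on the two sides. Their matching preserves $\sim$ and innerness. Let $e$ be Spoiler's last move.

\emph{Case I: an inner element of $Y$ sees $e$.} Then $e$ is old, and Duplicator answers with one bounded move. Her answer is seen by an inner element, so it is old, and $r \geq k-2$ still holds.

In the remaining cases she answers with a fresh new element $\zeta$ supplied by (E), where $Z$ is the set of played new elements of $\widehat\Bs$. She must prescribe a tag, and rules which give the required truth values whenever the blanks are filled from $Y'$. The exception in $\widehat\Bs$ does no harm, since no inner element of $Y$ sees $e$.

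\emph{Case II: $e$ is a colouring, or the non-constant elements of $Y$ are pairwise $\sim$-inequivalent.} Divide each of $Y$ and $Y'$ into \emph{pieces}: the singletons of constants, and the $\sim$-classes of the remaining elements. The pieces on the two sides correspond. There are at most $q-1 \leq k+1$ pieces of the second sort. By successive splitting, $k$ elements $w$ of $\RR_1\Bs$ suffice to separate them by the formulas $\rho(w,\cdot)$. She takes these elements as the tag of $\zeta$. Using also equalities with constants, a rule can now define any piece within $Y'$.

If all pieces are singletons, every relation on $Y'$ is given by a rule, and she prescribes the required relations directly. If $e$ is a colouring, she starts from the rule of the corresponding pattern in $\widehat\As$. Each constituent $\rho(w,x_i)$ with $w$ from the tag of $e$ defines a union of pieces of $Y$. She replaces it by a definition of the corresponding union in $Y'$. The other constituents refer to matched elements, and keep their values.

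\emph{Case III: otherwise.} Two distinct non-constant elements of $Y$ are $\sim$-equivalent, as are their partners. The walk for the later of these two moves was therefore short, so $r \geq k$. The element $e$ is old or a copy. Duplicator reaches $e$ or its tag, respectively, and uses the answer as the tag of a copy $\zeta$. Atomic formulas agree on the extended tuples, and $\rho$ agrees on the previously matched elements.

If $e$ is a copy, its tag occurs only in atomic constituents of rules, so she prescribes the same rules as for $e$. Suppose that $e$ is old. If $\zeta$ is the only new element of a pattern, she prescribes $R(x_1,\ldots,x_n)$. For any other pattern, she takes the corresponding pattern in $\widehat\As$, with the positions of $e$ blank. If the exception applies because $e$ is inner, she prescribes the false rule. Otherwise she takes the rule of that pattern, and replaces each $\rho(w,x_i)$, for $i$ a position of $e$, by its truth value at $e$. The result is a legitimate rule with the required values.

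In every case the final position is a partial isomorphism, so $\widehat\As \equiv_q \widehat\Bs$. \qed

\section{Invariance under generated substructures}

We now remove the radius from the hypothesis. Fix any bounded vocabulary containing a transition relation $E$ and a constant $c$. Over all structures, a sentence invariant under generated substructures has a bounded equivalent \cite{Fef,ABM}, and so is $k$-invariant for some $k$.

\begin{theorem}\label{thm:radius}
There is no total computable function $g$ such that, over all structures, every sentence $\vphi$ invariant under generated substructures is $g(|\vphi|)$-invariant, where $|\vphi|$ is the length of $\vphi$.
\end{theorem}

Hence there is also no computable bound in terms of quantifier rank, either for the radius or for the rank of a bounded equivalent. This parallels results on the \L o\'s--Tarski theorem by Gurevich \cite{Gur} and by Chen and Flum \cite{CF}. In the finite, a stronger negative result holds.

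\begin{theorem}[No effective syntax]\label{thm:syntax}
Let $\Gamma$ be a recursively enumerable set of first-order sentences, each invariant under generated substructures in the finite. Then there is a bounded formula $\theta(o)$ such that $\exists o.\,\theta(o)$ is invariant under generated substructures in the finite, but is not equivalent in the finite to any member of $\Gamma$.
\end{theorem}

Taking $\Gamma$ to be the bounded fragment recovers the failure found in \cite{BCMV}. As in that example, our sentences assert the existence of an element which points back to the base point. The idea of using a decidable theory to refute an effective syntax is due to Stolboushkin and Taitslin \cite{ST}, in the setting of safe database queries.

\subsection{Sentences for counter machines}

Let $M$ be a deterministic two-counter machine with states $1,\ldots,n$, started in configuration $(1,0,0)$. A halting configuration is taken to be its own successor. Whether $M$ halts is undecidable \cite{Min}. Call $M$ \emph{unbounded} if its run has arbitrarily large counter values. The other machines repeat a configuration, so they form a recursively enumerable set on which halting can be decided. Hence the unbounded machines are not recursively enumerable.

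We define a bounded formula $\theta(o)$, all of whose quantifiers range over the set $N$ of elements seen by $o$. It asserts that there are markers $\mu_X,\mu_Y,\mu_1,\ldots,\mu_n \in N$ satisfying (i)--(iii) below. Here $X$ and $Y$ are the sets of elements of $N$ which see $\mu_X$ and $\mu_Y$ respectively.
\begin{description}
\item[(i)] $o$ sees $c$, and $E$, read as ``greater than'', is a strict linear order on each of $X$ and $Y$, with least elements $0_X$ and $0_Y$.
\end{description}
The machine acts on triples $(p,x,y) \in [n] \times X \times Y$. Its zero tests refer to the least elements. Its increments and decrements move to immediate neighbours, when these exist. An element of $N$ \emph{represents} $(p,x,y)$ if it sees $\mu_p$, $x$ and $y$. Certain triples are designated as \emph{exits}.
\begin{description}
\item[(ii)] $c$ sees a representative of $(1,0_X,0_Y)$.
\item[(iii)] Every representative of an exit sees $o$. If $v$ represents any other triple, then that triple has a successor, and $v$ sees a representative of the successor.
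\end{description}
We use two versions of $\exists o.\,\theta(o)$, both computable from $M$. In $\vphi_M^{\mathrm{halt}}$, the exits are the triples with a halting state. In $\vphi_M^{\mathrm{over}}$, they are the triples whose instruction increments a counter which is at a greatest element.

\begin{lemma}\label{lem:machine}
If $M$ halts, then $\vphi_M^{\mathrm{halt}}$ is invariant under generated substructures over all structures. If $M$ is unbounded, then $\vphi_M^{\mathrm{over}}$ is invariant under generated substructures in the finite.
\end{lemma}
\begin{proof}
Suppose that $\theta(o)$ holds. Identify a number $a$ with the element of $X$, or of $Y$, having exactly $a$ smaller elements. By (ii) and (iii), there is a path $c,v_0,v_1,\ldots$ in which $v_i$ represents the $i$th configuration of the run, and which continues until an exit is met. In the first case an exit is met because $M$ halts. In the second, it is met because $X$ and $Y$ are finite. So every witness $o$ is reachable from $c$. Since $\theta$ is bounded, $\As$ and $\RR\As$ have the same witnesses.
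\end{proof}

For the second version, we define a model $\Gs_\ell$ for each $\ell$. Its elements are $c$, $o$, the markers, $x_0,\ldots,x_\ell$, $y_0,\ldots,y_\ell$, and \emph{all} configurations $(p,a,b)$ with $a,b \leq \ell$. Its edges are as follows.
\begin{itemize}
\item $o$ sees every other element, and $c$ sees $(1,0,0)$.
\item $x_a$ sees $\mu_X$ and all $x_{a'}$ with $a'<a$. Likewise, $y_b$ sees $\mu_Y$ and all $y_{b'}$ with $b'<b$.
\item $(p,a,b)$ sees $\mu_p$, $x_a$ and $y_b$. It also sees $o$ if it is an exit, and its successor otherwise.
\end{itemize}
Any other relations are empty, and any other constants denote $c$. Then $\Gs_\ell \models \vphi_M^{\mathrm{over}}$. Let $\Gs_\ell^-$ be the result of deleting $o$. Nothing in it sees $c$, so $\Gs_\ell^- \not\models \vphi_M^{\mathrm{over}}$.

\begin{lemma}\label{lem:stable}
If $\ell,\ell' \geq 2^{2r+1}$, then $\Gs_\ell \equiv_r \Gs_{\ell'}$ and $\Gs^-_\ell \equiv_r \Gs^-_{\ell'}$.
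\end{lemma}
\begin{proof}
Finite linear orders with at least $2^i$ elements are $\equiv_i$-equivalent \cite[Theorem 3.6]{Lib}. Each element of $\Gs_\ell$ is given by a label from a fixed finite set and at most two numbers in $\{0,\ldots,\ell\}$. Duplicator copies labels, and answers numbers by a winning strategy for $2r+1$ rounds on the two orders. At least one round is left over, so she preserves order, successor, and being least or greatest. Together with the labels, these determine equality and $E$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Suppose that $M$ first halts after $T$ steps. Build $\Gs$ like $\Gs_T$, but keep only the configurations of the run, and use the halting one as the exit. Then $\Gs \models \vphi_M^{\mathrm{halt}}$. The only element which sees $c$ is $o$, and its distance from $c$ is $T+2$. So $\vphi_M^{\mathrm{halt}}$ is not $k$-invariant for any $k<T+2$. By Lemma~\ref{lem:machine}, a function $g$ as in the statement would satisfy $g(|\vphi_M^{\mathrm{halt}}|) > T$. Running any machine $M$ for $g(|\vphi_M^{\mathrm{halt}}|)$ steps would then decide whether it halts.
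\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syntax}]
Say that a sentence $\psi$ of rank $r$ \emph{accepts} $M$ if it is true in $\Gs_\ell$ and false in $\Gs_\ell^-$ for $\ell = 2^{2r+1}$. This relation is decidable, so the machines accepted by some member of $\Gamma$ form a recursively enumerable set.

Each such machine is unbounded. Indeed, if $\psi \in \Gamma$ accepts $M$, then by Lemma~\ref{lem:stable} it separates $\Gs_\ell$ from $\Gs_\ell^-$ for all large $\ell$. If the counters of $M$ were bounded, then $o$ would be unreachable for large $\ell$. This would give $\RR\Gs_\ell = \RR\Gs_\ell^-$, contradicting the invariance of $\psi$.

Since the unbounded machines are not recursively enumerable, some unbounded $M$ is accepted by no member of $\Gamma$. By Lemma~\ref{lem:machine}, $\vphi_M^{\mathrm{over}}$ is invariant in the finite. Every sentence equivalent to it in the finite accepts $M$, and hence lies outside $\Gamma$.
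\end{proof}

\section{Hybrid Temporal Logic}

Over a unimodal vocabulary, Hybrid Temporal Logic corresponds to the \emph{two-way} bounded fragment, which also allows guards $E(x,t)$. As in \cite{AM21}, a test $\Diamond y$ for a world variable $y$ has modal depth zero. Modal depth then corresponds to quantifier rank: $E(x,y)$ becomes $@_x \Diamond y$, a quantifier guarded by $E(x,y)$ becomes $@_x \Diamond {\downarrow} y$, and a converse guard uses the backwards diamond.

We write $\teq{r}$ for agreement on two-way bounded formulas of rank at most $r$. Proposition~\ref{prop:game} holds for this fragment when Spoiler may follow transitions in either direction \cite[Section 8]{AM21}. In particular, Duplicator can walk any path in the Gaifman graph.

\begin{theorem}[Sharp Characterisation Theorem for Hybrid Temporal Logic]\label{thm:temporal}
Every unimodal sentence of rank $q$ which is invariant under disjoint extensions is equivalent to a formula of Hybrid Temporal Logic of modal depth at most $2^q-1$. This bound is optimal for every $q$.
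\end{theorem}

We use the workspace argument of Otto \cite{Otto}, as developed in \cite{AM21}. There, one first restricts each structure to a ball of radius $2^q$, and then pays $2^q$ moves for every round. We compare the two structures directly, so that the cost halves in each round.

\begin{lemma}\label{lem:workspace}
Let $\As \teq{2^q-1} \Bs$, and let $\Ws$ be the disjoint union of $q$ copies of $\As$ and $q$ copies of $\Bs$, with their constants forgotten. Then $\As + \Ws \equiv_q \Bs + \Ws$.
\end{lemma}
\begin{proof}
Put $\ell_i = 2^{q-i}$. Duplicator gives each played pair a \emph{label}. This is either the word ``main'', or an isomorphism between two summands which contains that pair. The constants form a main pair. After $i$ rounds she maintains the following.
\begin{enumerate}
\item The main pairs lie in the original summands, and are matched in a position $(\As,\vec a) \teq{\ell_i-1} (\Bs,\vec b)$.
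\item Pairs with different labels are at Gaifman distance greater than $\ell_i$, on both sides.
\end{enumerate}
This holds for $i=0$. Suppose, by symmetry, that Spoiler plays $x$ on the left in round $i+1$.

\emph{Case I: $x$ is within distance $\ell_{i+1}$ of $x'$, for some earlier pair $(x',y')$.} The new pair receives the label of $(x',y')$. If this label is an isomorphism, Duplicator answers with the image of $x$. If it is ``main'', she walks from $x'$ to $x$. This leaves at least $\ell_i - 1 - \ell_{i+1} = \ell_{i+1}-1$ rounds, as (1) requires. Either way, her answer is within distance $\ell_{i+1}$ of $y'$. Since $\ell_i = 2\ell_{i+1}$, the triangle inequality gives (2).

\emph{Case II: otherwise.} At most $q-1$ moves have been made on the right, so its workspace has an unused copy of the summand containing $x$. She takes an isomorphism onto this copy as a new label, and answers with the image of $x$. Both conditions are maintained.

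At the end, the pairs with any one label form a partial isomorphism. By (2), elements with different labels are distinct and non-adjacent on both sides. So the union is a partial isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temporal}]
If $\As \teq{2^q-1} \Bs$, then by Lemma~\ref{lem:workspace} the given sentence has the same value in $\As$, $\As+\Ws$, $\Bs+\Ws$ and $\Bs$. The workspace is finite when $\As$ and $\Bs$ are. The upper bound follows from the two-way version of Proposition~\ref{prop:game}(2).

For optimality we use the example from basic modal logic \cite{Otto}. Define
\begin{align*}
\delta_0(x,y) &:= x=y \vee E(x,y), & \delta_{i+1}(x,y) &:= \exists z. [\delta_i(x,z) \wedge \delta_i(z,y)], \\
\vphi_0(x) &:= P(x), & \vphi_{i+1}(x) &:= \exists y. [\delta_i(x,y) \wedge \vphi_i(y)].
\end{align*}
The sentence $\vphi_q(c)$ has rank $q$, and says that an element of $P$ is reachable in at most $2^q-1$ steps. It is therefore invariant under disjoint extensions. Take two directed paths of length $2^q-1$ starting at $c$, with $P$ empty in one, and true only at the last node in the other. The sentence separates them, but Spoiler needs $2^q-1$ moves of the two-way game to reach the last node.
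\end{proof}

\end{document}
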